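\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\title{Algebraization of Formal Vector Bundles on Projective Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{exa}[equation]{Example}
\newtheorem{setup}[equation]{Setup}
\numberwithin{equation}{section}

\newcommand{\opn}{\operatorname}
\newcommand{\rmitem}[1]{\item[\textup{(#1)}]}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Gm}{\mathbf{G}_{\mathrm{m}}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\MM}{\mathcal{M}}
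\newcommand{\X}{\mathfrak{X}}
\newcommand{\m}{\mathfrak{m}}
\renewcommand{\a}{\mathfrak{a}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\ot}{\otimes}
\newcommand{\til}{\tilde}
\newcommand{\what}{\widehat}

\begin{document}

\begin{abstract}
Let $Y$ be a connected closed subset of positive dimension in projective
space over an algebraically closed field, and let $\X$ be the formal
completion along $Y$. We prove two theorems. (1) We determine exactly when
every vector bundle on $\X$ is algebraizable, i.e.\ when Grothendieck's
{\em effective Lefschetz condition} holds. There is no restriction on the
codimension, the singularities or the characteristic. For normal $Y$ the
conditions are that $\dim Y \geq 2$, that $Y$ is simply connected, and that
$\OO_Y(1)$ has no root of order prime to the characteristic. (2) Over $\C$,
under a local condition on $Y$, we classify all vector bundles on $\X$. They
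correspond to reflexive modules over the polynomial ring that carry an action
of the fundamental group of the punctured cone over $Y$.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Let $A$ be a noetherian commutative ring, complete with respect to an ideal
$\a$. A bounded $\a$-torsion complex $M$ is {\em cohomologically cofinite} if
it is the derived torsion of a bounded complex with finitely generated
cohomology. Porta, Shaul and Yekutieli \cite{PSY} proved that this holds exactly
when all the modules $\opn{Ext}^i_A(A/\a, M)$ are finitely generated. So on an
affine formal scheme, finiteness is detected on the closed subscheme defined by
$\a$.

Cofiniteness was introduced by Hartshorne \cite{Ha1}, in response to problems
arising from Grothendieck's formal Lefschetz theory \cite{SGA2}. The basic
question of that theory appears once a point is removed from the affine formal
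scheme: does a formal module which is finite away from the point come from a
finitely generated $A$-module? In this paper we answer the question for graded
vector bundles along an arbitrary cone in affine space.

Let $k$ be an algebraically closed field, $S := k[x_0, \ldots, x_n]$ with
$n \geq 2$, and $\PP := \opn{Proj} S$. Let $Y \subset \PP$ be a connected
reduced closed subscheme of positive dimension, and let $\X$ be the formal
completion of $\PP$ along $Y$. A {\em formal vector bundle} is a locally free
$\OO_{\X}$-module of finite rank. It is {\em algebraizable} if it is the
completion of a vector bundle on a Zariski neighborhood of $Y$. Completion is
fully faithful on such bundles, by a theorem of Hironaka and Matsumura
\cite{HM}. Hence Grothendieck's {\em effective Lefschetz condition}
$\opn{Leff}(\PP, Y)$ says precisely that every formal vector bundle is
algebraizable.

Grothendieck \cite{SGA2} proved $\opn{Leff}(\PP, Y)$ for complete intersections
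of dimension $\geq 2$. Faltings \cite{Fa} proved it for irreducible $Y$ with
$2 \dim Y > n$; see also the account in \cite{BR}, and \cite{Ra} for related
results. All the earlier sufficient conditions known to us bound the
codimension of $Y$, or the number of its equations. Our first theorem shows
that the answer depends only on the pair $(Y, \OO_Y(1))$.

\begin{thm} \label{thm:A}
Every formal vector bundle on $\X$ is algebraizable if and only if the
following three conditions hold.
\begin{enumerate}
\rmitem{a} Every irreducible component of $Y$ has dimension $\geq 2$, and for
every closed point $y \in Y$ the punctured spectrum of $\what{\OO}_{Y,y}$ is
connected.
\rmitem{b} The \'etale fundamental group of $Y$ is trivial.
\rmitem{c} For every prime $\ell \neq \opn{char} k$, the class of $\OO_Y(1)$ is
not an $\ell$-th power in $\opn{Pic} Y$.
\end{enumerate}
\end{thm}

This is proved below as Theorem \ref{thm:main}. For normal $Y$, condition (a)
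just says that $\dim Y \geq 2$. The necessity of (b) is due to Grothendieck,
and that of (c) can be found in B\u{a}descu and Valla \cite{BV}. The new
assertion is that these obstructions, together with (a), are the only ones. For
instance, $\opn{Leff}$ holds for a primitively embedded K3 surface of any
codimension.

Over $\C$ we also describe the bundles that are not algebraizable. Let
$C \subset \C^{n+1} \setminus \{0\}$ be the punctured cone over $Y$, and let
$\Pi$ be its topological fundamental group. The orbits of $\C^{\times}$
determine a central element $\gamma \in \Pi$. A {\em monodromy module} is a
finitely generated reflexive $S$-module, locally free along $C$, with commuting
actions of $\Pi$ and of an Euler operator $\theta$, such that $\gamma$ acts as
$\exp(2 \pi i \theta)$. See Definition \ref{dfn:mon}.

\begin{thm} \label{thm:B}
Assume that $k = \C$ and that $Y$ satisfies condition \textup{(a)}. The category
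of formal vector bundles on $\X$ is equivalent to the category of monodromy
modules. A formal vector bundle is algebraizable if and only if $\Pi$ acts
trivially on the corresponding module.
\end{thm}

This is Theorem \ref{thm:RH} below. It implies that every formal vector bundle
converges on a classical neighborhood of $Y$ (Corollary \ref{cor:RH}). The
theorem is a nonabelian counterpart of the work of Ogus \cite{Og}, who studied
$\X$ and its line bundles by means of de Rham cohomology.

The proofs start by replacing $C \subset \mathbf{A}^{n+1}$ with the graph of
this inclusion, which is a complete intersection in
$C \times \mathbf{A}^{n+1}$. Such a reduction to the diagonal is familiar from
the connectedness theorems \cite{FL} and from the work of Faltings. Along the
graph Grothendieck's argument applies, and it shows that the jets of a formal
bundle $E$ form a finitely generated module. The new step is to split this
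module under the Euler operator of the second factor. The pieces are coherent on
$C$ and stable under differential operators, so they are finite rank local
systems of multivalued sections of $E$. In positive characteristic they give
$F$-divided bundles instead.

\section{Jets and Canonical Lattices} \label{sec:jets}

The following setup is in force throughout the paper.

\begin{setup} \label{set:1}
$k$, $S$, $\PP$, $Y$ and $\X$ are as in the Introduction. We write
$V := \opn{Spec} S$, $\a \subset S$ for the ideal of $Y$, and
$C \subset V \setminus \{0\}$ for the punctured cone over $Y$. Points of
varieties are closed points, unless stated otherwise.
\end{setup}

A formal vector bundle $E$ pulls back to a $\Gm$-equivariant bundle on the formal
completion of $V \setminus \{0\}$ along $C$. We call this bundle $E$ too. Its
sections of degree $m$ are the sections of $E(m)$ on $\X$. For $y \in C$ we let
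$\what{\OO}_y := k[[x - y]]$, with maximal ideal $\m_y$, and we let $E_y$ be the
completed stalk of $E$. This is a free $\what{\OO}_y$-module.

Let $\DD$ be the algebra of distributions on $\Gm$ at the identity. It acts on
$E$ by differential operators, and hence on each $E_y$. In characteristic $0$ we
have $\DD = k[\theta]$, where $\theta$ acts on $S$ as
$\sum x_i \, \partial / \partial x_i$; we put $\Omega := k$. In characteristic
$p$ the algebra $\DD$ consists of the locally constant functions $\Z_p \to k$,
acting in degree $m$ by evaluation at $m$; we put $\Omega := \Z_p$. In both cases
a finite dimensional $\DD$-module is the direct sum of its generalized
eigenspaces, indexed by $\lambda \in \Omega$. We call $\lambda$ the
{\em exponent}. Multiplication by $x_i$ raises exponents by $1$.

Let $Z$ be an integral projective variety of positive dimension, with a finite
morphism $Z \to Y$. Define $C_Z := C \times_Y Z$, with projection
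$\nu : C_Z \to C$, and
\[ R := \HH^0(C_Z, \OO) = \bigoplus_{m \geq 0} \HH^0(Z, \OO(m)) . \]
The graph of $\nu$ in $C_Z \times V$ is cut out by the functions
$v_i := x_i - \nu^*(x_i)$. Put $B := R[x] = R[v]$.

Let $J^j(E)$ be the pullback of $E$, along the second projection, to the
subscheme defined by $(v)^{j+1}$. We view it as a vector bundle on $C_Z$. The
{\em jet sheaf} $J(E) := \varprojlim_j J^j(E)$ is a locally free module over
$\OO_{C_Z}[[v]]$, equivariant for the diagonal action of $\Gm$. Define
\[ N(E) := \bigoplus_{m \in \Z} \HH^0(C_Z, J(E))_m , \]
the graded $B$-module spanned by the homogeneous sections. Since $R$ has no
elements of negative degree, we have
\begin{equation} \label{eqn:NO}
N(\OO_{\X}) = B .
\end{equation}

There are two commuting actions on $J(E)$ and on $N(E)$. The differential
operators of $R$ act through the first factor of $C_Z \times V$, and this action
is $S$-linear. The algebra $\DD$ acts through the second factor, and this action
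is $R$-linear and preserves degrees.

Take $z \in C_Z$, with image $y \in C$, and let $\Lambda$ be the complete local
ring of $C_Z$ at $z$. The completion of $J(E)$ at $z$ is
\[ J_z := \Lambda[[x - y]] \ot_{\what{\OO}_y} E_y . \]
A topological $k$-basis of $E_y$ identifies $J_z$ with a product of copies of
$\Lambda$, and then the differential operators of $R$ act coordinatewise.
Reduction modulo the maximal ideal of $\Lambda$ gives a map
$\opn{ev}_z : N(E) \to E_y$, which is linear over $S$ and over $\DD$.

The next lemma is Grothendieck's algebraization argument for complete
intersections \cite[IX, XII]{SGA2}, in the form that we need.

\begin{lem} \label{lem:gro}
Assume $Z$ is normal and $\dim Z \geq 2$. There is an exact sequence
\[ 0 \to J(E) \to \OO_{C_Z}[[v]]^a \xrightarrow{\phi} \OO_{C_Z}[[v]]^b \]
which stays exact under any base change. The first map is the pairing with
homogeneous elements $t_1, \ldots, t_a \in N(E^{\vee})$, and $\phi$ is a
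homogeneous matrix with entries in $B$.
\end{lem}

\begin{proof}
Let $F$ be an equivariant locally free $\OO_{C_Z}[[v]]$-module of finite rank,
and write $F_j := F / (v)^{j+1} F$. We claim that $F$ is generated by finitely
many homogeneous global sections.

The vector space $H := \HH^1(C_Z, F_0) = \bigoplus_m \HH^1(Z, F_0(m))$ is finite
dimensional, by Serre vanishing and the Enriques-Severi-Zariski lemma
\cite[III.7.8]{Ha2}. The obstruction to lifting a section from $F_{j-1}$ to
$F_j$ is a map
\[ \delta_j : \HH^0(C_Z, F_{j-1}) \to H \ot_k k[v]_j , \]
and $\delta_{j+1}(v_i s) = v_i \delta_j(s)$. So the images of the $\delta_j$ form
a submodule of the noetherian $k[v]$-module $H \ot_k k[v]$. This submodule is
generated by the images with $j \leq c$, for some $c$.

Let $s$ be a homogeneous section of $F_{j-1}$, with $j > c$. We can write
$\delta_j(s) = \sum_{\alpha} v^{\alpha} \delta_{j - |\alpha|}(s_{\alpha})$ with
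$|\alpha| \geq j - c$ and $s_{\alpha}$ homogeneous. Then
$s - \sum v^{\alpha} s_{\alpha}$ lifts to $F_j$. The correction lies in
$(v)^{j-c} F_{j-1}$, so repeating this step gives a convergent process. Thus
every homogeneous section of $F_c$ has the same image in $F_0$ as a homogeneous
section of $F$. For $m \gg 0$ the sections of $F_0$ of degree $m$ generate $F_0$,
and they lift to $F_c$ because $H$ vanishes in large degrees. The claim follows
from the Nakayama Lemma.

Apply the claim to $J(E^{\vee})$, and then to the kernel of the resulting
surjection. By (\ref{eqn:NO}) we get a presentation of $J(E^{\vee})$ by a matrix
over $B$. It is locally split, since $J(E^{\vee})$ is locally free. Now dualize.
\end{proof}

Keep the assumptions of the lemma. Then $N(E) = \opn{Ker}(\phi : B^a \to B^b)$ is
a finitely generated graded $B$-module. Its graded pieces are finite dimensional,
so it splits according to exponents:
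\[ N(E) = \bigoplus_{\lambda \in \Omega} N_{\lambda} . \]
Each $N_{\lambda}$ is stable under the differential operators of $R$. Moreover,
$N_{\lambda}$ is {\em finitely generated over $R$}. Indeed, choose finitely many
generators of $N(E)$ over $B$, each having a single exponent. Only finitely many
of their products with monomials in $x$ have exponent $\lambda$, and these
products generate $N_{\lambda}$.

Define $M_{z, \lambda} := \opn{ev}_z(N_{\lambda})$, a finite dimensional subspace
of $E_y$, and
\[ M_z(E) := \opn{ev}_z(N(E)) = \bigoplus_{\lambda} M_{z, \lambda} \subset E_y . \]

\begin{prop} \label{prop:local}
Assume $Z$ is normal and $\dim Z \geq 2$.
\begin{enumerate}
\item The map $N_{\lambda} \ot_R \Lambda \to J_z$ is injective, with image
$\Lambda \ot_k M_{z, \lambda}$.
\item The map $M_z(E) \ot_S \what{\OO}_y \to E_y$ is bijective.
\item $M_z(E) = \{ s \in E_y \mid \langle s, M_z(E^{\vee}) \rangle \subset S \}$,
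and this is a finitely generated reflexive $S$-module.
\end{enumerate}
\end{prop}

\begin{proof}
(1) By Lemma \ref{lem:gro}, $J_z$ is the kernel of $\phi$ on
$\Lambda[[x - y]]^a$. By flatness, $N(E) \ot_R \Lambda$ is the kernel of $\phi$
on $\Lambda[x]^a$. Hence
\begin{equation} \label{eqn:poly}
N(E) \ot_R \Lambda = J_z \cap \Lambda[x]^a .
\end{equation}
The ring $\Lambda$ is a normal domain, so the quotient of $J_z$ by this submodule
is torsion-free over $\Lambda$. The same is then true for the direct summand
$N_{\lambda} \ot_R \Lambda$.

Let $K$ be the fraction field of $\Lambda$. Choose a separating transcendence
basis of the fraction field of $R$, and let $\partial_{\alpha}$ be the
corresponding divided power derivatives. Each $\partial_{\alpha}$ has a nonzero
multiple that is a differential operator of $R$, so it extends to $K$. An element
of $K$ killed by all $\partial_{\alpha}$ with $\alpha \neq 0$ belongs to $k$. (In
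characteristic $0$ such an element is algebraic over $k$, as is seen by writing
$\Lambda$ as a finite extension of a power series ring. In characteristic $p$ it
is a $p^e$-th power for every $e$.)

Write $J_z = \Lambda^I$ using a topological basis of $E_y$. The $K$-span $W$ of
$N_{\lambda}$ in $K^I$ is finite dimensional, and by the Leibniz rule it is stable
under the $\partial_{\alpha}$. Choose $i_1, \ldots, i_d \in I$ such that the
projection $W \to K^d$ to these coordinates is bijective. Let
$s_1, \ldots, s_d \in W$ map to the standard basis. For $\alpha \neq 0$ the vector
$\partial_{\alpha} s_u \in W$ projects to $0$, so it is $0$. Hence
$s_u \in k^I = E_y$.

Since $J_z / (N_{\lambda} \ot_R \Lambda)$ is torsion-free, the $s_u$ lie in
$N_{\lambda} \ot_R \Lambda$. They form a basis of it, because the coefficients of
any element are its coordinates $i_1, \ldots, i_d$. Reducing modulo the maximal
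ideal of $\Lambda$ shows that they also form a basis of $M_{z, \lambda}$.

\medskip \noindent
(2) The ring $\Lambda[[x - y]]$ is flat over $B$, so
$N(E) \ot_B \Lambda[[x - y]] = J_z$. Reduce modulo the maximal ideal of
$\Lambda$, and note that $N(E) \ot_R k(z) = M_z(E)$ by (1). This also shows that
$M_z(E)$ is finitely generated.

\medskip \noindent
(3) The pairing of $N(E)$ with $N(E^{\vee})$ takes values in $B$, by
(\ref{eqn:NO}). This gives the inclusion ``$\subset$''. Conversely, suppose
$\langle s, M_z(E^{\vee}) \rangle \subset S$. By (1) the elements $t_i$ lie in
$\Lambda \ot_k M_z(E^{\vee})$. So the coordinates $\langle 1 \ot s, t_i \rangle$
of $1 \ot s$ lie in $\Lambda[x]$. By (\ref{eqn:poly}) we get
$1 \ot s \in N(E) \ot_R \Lambda$, and hence $s \in M_z(E)$. Together with (2) for
$E^{\vee}$, this shows that $M_z(E) \cong \opn{Hom}_S(M_z(E^{\vee}), S)$, which is
reflexive.
\end{proof}

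From here on $Z$ denotes the normalization of $Y$, and the constructions above
are applied to each of its components.

\begin{thm} \label{thm:lattice}
Assume $Y$ satisfies condition \textup{(a)}, and let $y \in C$. The submodule
$M_z(E) \subset E_y$ is the same for all points $z \in C_Z$ above $y$.
\end{thm}

\begin{proof}
Let $\bar{y} \in Y$ be the image of $y$. The points $z$ correspond to the points
$\bar{z} \in Z$ above $\bar{y}$, and so to the irreducible components of
$\opn{Spec} \what{\OO}_{Y, \bar{y}}$. By condition (a), any two of these
components are joined by a chain in which consecutive members meet in positive
dimension. So it is enough to compare $z_1$ and $z_2$ when
$(\bar{z}_1, \bar{z}_2)$ lies on an integral projective curve
$Z' \subset Z \times_Y Z$.

Take $s \in N(E)$ on the component containing $z_1$, and $t \in N(E^{\vee})$ on
the component containing $z_2$. Pull both back to $C_{Z'}$. By (\ref{eqn:NO}) for
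$Z'$, their pairing is a polynomial in $x$. Evaluating at $(z_1, z_2)$ gives
$\langle \opn{ev}_{z_1}(s), \opn{ev}_{z_2}(t) \rangle \in S$. By Proposition
\ref{prop:local}(3) we get $M_{z_1}(E) \subset M_{z_2}(E)$. The reverse inclusion
follows by symmetry.
\end{proof}

We denote this module by $M_y(E) = \bigoplus_{\lambda} M_{y, \lambda}$, and call
it the {\em canonical lattice} of $E$ at $y$. It is functorial in $E$. The action
of $t \in k^{\times}$ identifies $M_{y, \lambda}$ with $M_{ty, \lambda}$, because
$N(E)$ is graded.

Let $G_{\lambda}$ be the coherent sheaf on $C_Z$ associated to $N_{\lambda}$. By
Proposition \ref{prop:local}(1) it is a vector bundle, with fiber
$M_{\nu(z), \lambda}$ at $z$. Its rank is constant, since $C$ is connected. At
each point the map $G_{\lambda} \to J^j(E)$ is injective on the fiber for large
$j$, and this is an open condition. Hence there is an integer $j(\lambda)$ such
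that
\begin{equation} \label{eqn:inj}
M_{y, \lambda} \to E_y / \m_y^{j+1} E_y \quad
\text{is injective for all $y \in C$ and all $j \geq j(\lambda)$.}
\end{equation}

\section{Formal Vector Bundles and Monodromy} \label{sec:mon}

\begin{setup}
In this section $k = \C$, and $Y$ satisfies condition (a). We give $C$ the
classical topology.
\end{setup}

Define sheaves $\OO^{\an} := \varprojlim \OO_V^{\an} / \a^j$ and
$E^{\an} := \varprojlim (E / \a^j E)^{\an}$ on $C$, and
$J(E)^{\an} := \varprojlim J^j(E)^{\an}$ on $C_Z$. A section $s$ of $E^{\an}$ has
a Taylor series $s_y \in E_y$ at each point. Its pullback to $J(E)^{\an}$, called
the {\em jet} of $s$, has expansion $1 \ot s_y$ at each point $z$ above $y$.

The infinitesimal neighborhoods of the graph of $\nu$ are finite over
$V \setminus \{0\}$. So $\nu_* J^j(E)$, with the variables $x_i$ acting, is a
coherent sheaf on $V \setminus \{0\}$. Taking jets is a linear map
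$E \to \nu_* J^j(E)$. Its kernel is $K_j E$, where the ideal sheaf $K_j$ is the
kernel in the case $E = \OO_{\X}$.

\begin{lem} \label{lem:whitney}
Let $U \subset C$ be open.
\begin{enumerate}
\item Let $\til{s}$ be a section of $J(E)^{\an}$ over $\nu^{-1}(U)$. Suppose that
for each $y \in U$ there is $s_y \in E_y$, such that $\til{s}$ has expansion
$1 \ot s_y$ at every point above $y$. Then $\til{s}$ is the jet of a unique
section of $E^{\an}$ over $U$.
\item If $U$ is connected, a section of $E^{\an}$ over $U$ is determined by its
Taylor series at one point.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We have $\a^{j+1} \subset K_j$, and the sections of $K_j$ vanish to order
$j + 1$ at all points of $C$. By the Zariski-Nagata theorem \cite{EH}, $K_j$ is
contained in the symbolic power $\a^{(j+1)}$. Also $\a^{(ni)} \subset \a^i$ for
all $i$, by \cite{ELS}. Therefore $E^{\an} = \varprojlim (E / K_j E)^{\an}$. The
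image of $\til{s}$ in $\nu_* J^j(E)^{\an}$ belongs to the coherent subsheaf
$(E / K_j E)^{\an}$ in each completed stalk. Hence it is a section of this
subsheaf.

\medskip \noindent
(2) The jet of $s$ is a sequence of holomorphic sections of vector bundles on the
normal space $\nu^{-1}(U)$. So the set where its expansion vanishes is open and
closed. This set is the preimage of $\{ y \mid s_y = 0 \}$. Since $\nu$ is finite
and surjective, the latter set is open and closed too.
\end{proof}

\begin{lem} \label{lem:conv}
Let $z \in C_Z$ lie above $y$, and let $s \in M_{y, \lambda}$. The formal section
$1 \ot s$ of $G_{\lambda}$ converges near $z$.
\end{lem}

\begin{proof}
The derivations of $R$ define a connection on $G_{\lambda}$ over the smooth locus.
In an algebraic frame near $z$, it is given by a matrix $\omega$ of rational
$1$-forms. By Proposition \ref{prop:local}(1), a basis of $M_{y, \lambda}$ gives
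an invertible matrix $g$ over $\Lambda$ with $\mathrm{d} g = - \omega g$. We must
show that $g$ converges.

Let $\sigma : W \to C_Z$ be a resolution of singularities. At any point
$w \in \sigma^{-1}(z)$ the matrix
$\sigma^* \omega = - \mathrm{d}(\sigma^* g) \cdot (\sigma^* g)^{-1}$ is regular.
So $\sigma^* g$ is a formal solution of a linear system with holomorphic
coefficients, and it converges at $w$. This solution has the constant value
$g(z)$ along $\sigma^{-1}(z)$. By uniqueness of solutions, the germs obtained at
the various points $w$ patch along $\sigma^{-1}(z)$. Since $\sigma$ is proper and
$C_Z$ is normal, they come from a holomorphic matrix $g'$ near $z$. The matrix
$g^{-1} g'$ is killed by all derivations, and its value at $z$ is the identity.
Hence $g = g'$.
\end{proof}

Let $\MM_{\lambda} \subset E^{\an}$ be the sheaf of sections whose Taylor series
at every point $y$ lies in $M_{y, \lambda}$.

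\begin{prop} \label{prop:locsys}
The sheaf $\MM_{\lambda}$ is locally constant, and its stalk at $y$ is
$M_{y, \lambda}$.
\end{prop}

\begin{proof}
Fix a basis $s_1, \ldots, s_d$ of $M_{y, \lambda}$. By Lemma \ref{lem:conv} there
is a neighborhood $U$ of $y$, and a holomorphic frame
$\til{s}_1, \ldots, \til{s}_d$ of $G_{\lambda}$ on $\nu^{-1}(U)$, with expansions
$1 \ot s_u$ at all points above $y$. After shrinking $U$, the frame is killed by
all derivations of $R$. By Proposition \ref{prop:local}(1), the expansion of
$\til{s}_u$ at any $z' \in \nu^{-1}(U)$ then has the form $1 \ot s_u(z')$, with
$s_u(z') \in M_{\nu(z'), \lambda}$.

Take $j := j(\lambda)$. The image of $\til{s}_u$ in $\nu_* J^j(E)^{\an}$ belongs
to $(E / K_j E)^{\an}$ in the completed stalk at $y$. After shrinking $U$ again,
this holds on all of $U$. So the class of $s_u(z')$ modulo
$\m_{\nu(z')}^{j+1}$ depends only on $\nu(z')$. By (\ref{eqn:inj}) the same is
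true of $s_u(z')$ itself. Lemma \ref{lem:whitney}(1) now gives $d$ sections of
$\MM_{\lambda}$ over $U$, whose Taylor series form a basis of $M_{y', \lambda}$ for
every $y' \in U$. We conclude by Lemma \ref{lem:whitney}(2).
\end{proof}

Let $\til{C} \to C$ be the universal covering, with group of deck transformations
$\Pi$. The action of $\C^{\times}$ on $C$ lifts to an action of $\C$ on $\til{C}$,
in which $t$ covers $e^t$. Let $\gamma \in \Pi$ be the transformation given by
$t = -2 \pi i$. It is central, and $\Pi / \langle \gamma \rangle = \pi_1(Y(\C))$.
On sections over $\til{C}$ we let $t \in \C$ act by pullback, and $g \in \Pi$ by
pullback along $g^{-1}$. Thus $\gamma$ and $2 \pi i$ act in the same way.

\begin{dfn} \label{dfn:mon}
A {\em monodromy module} is a finitely generated reflexive $S$-module $M$, locally
free at the points of $C$, together with:
\begin{enumerate}
\rmitem{i} a locally finite $\C$-linear operator $\theta$, satisfying
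$\theta x_i = x_i (\theta + 1)$ for all $i$;
\rmitem{ii} an $S$-linear action of $\Pi$ that commutes with $\theta$, in which
$\gamma$ acts as $\exp(2 \pi i \theta)$.
\end{enumerate}
Morphisms are $S$-linear maps that commute with $\theta$ and $\Pi$.
\end{dfn}

The generalized eigenspaces $M_{\lambda}$ of $\theta$ are finite dimensional. The
dual $M^* := \opn{Hom}_S(M, S)$ is again a monodromy module.

Given $M$, consider the locally free sheaf $\OO^{\an} \ot_S M$ on $\til{C}$. The
group $\Pi \times \C$ acts on it diagonally, where $t$ acts on $M$ as
$\exp(t \theta)$. By (ii) this sheaf descends to a $\C^{\times}$-equivariant sheaf
on $C$. So it defines a compatible system of holomorphic vector bundles on the
infinitesimal neighborhoods of $Y$. By GAGA this system is a formal vector bundle
$\Phi(M)$ on $\X$. We have $\Phi(M^*) = \Phi(M)^{\vee}$.

\begin{thm} \label{thm:RH}
The functor $\Phi$ is an equivalence from monodromy modules to formal vector
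bundles on $\X$. The bundle $\Phi(M)$ is algebraizable if and only if $\Pi$ acts
trivially on $M$.
\end{thm}

\begin{proof}
For a formal vector bundle $E$ define
\[ \Psi(E) := \bigoplus_{\lambda} \HH^0(\til{C}, \MM_{\lambda})
\subset \HH^0(\til{C}, E^{\an}) . \]
By Proposition \ref{prop:locsys}, Taylor expansion at any point of $\til{C}$
identifies $\Psi(E)$ with the canonical lattice there. So, by Proposition
\ref{prop:local}, $\Psi(E)$ is finitely generated, reflexive and locally free
along $C$, and the map
\[ \OO^{\an} \ot_S \Psi(E) \to E^{\an} \]
is an isomorphism on $\til{C}$. The groups $\Pi$ and $\C$ preserve each finite
dimensional summand of $\Psi(E)$. The derivative of the action of $\C$ is
$\theta$, so $\gamma$ acts as $\exp(2 \pi i \theta)$. Thus $\Psi(E)$ is a
monodromy module, and $\Phi(\Psi(E)) \cong E$ naturally.

Now let $E = \Phi(M)$. Choose a point of $\til{C}$ above $y \in C$, and use it to
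view $M$ as a submodule of $E_y$. To get $\Psi(\Phi(M)) \cong M$ we must show that
$M = M_y(E)$.

The representation $M_{\lambda}$ of $\Pi \times \C$ defines a
$\C^{\times}$-equivariant holomorphic vector bundle on $C_Z$. Taking jets maps it
equivariantly to each $J^j(E)^{\an}$. By GAGA on $Z$, the bundle and these maps
are algebraic. Since $\OO(1)$ is ample on $Z$, the bundle is generated by
homogeneous global sections, and these map into $N(E)$. Hence $M \subset M_y(E)$.
In the same way $M^* \subset M_y(E^{\vee})$. By Proposition \ref{prop:local}(3),
every element of $M_y(E)$ pairs with $M^*$ into $S$, and so it lies in
$M^{**} = M$.

If $\Pi$ acts trivially on $M$, then $\theta$ is diagonalizable with integer
eigenvalues. So $M$ is a graded module, and $\Phi(M)$ is the completion of the
associated sheaf. Conversely, an algebraizable bundle is the completion of the
sheaf of a reflexive graded module $M'$. It is therefore isomorphic to $\Phi(M')$,
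where $\Pi$ acts trivially on $M'$.
\end{proof}

\begin{cor} \label{cor:RH}
Let $E = \Phi(M)$.
\begin{enumerate}
\item $\bigoplus_m \HH^0(\X, E(m)) = M^{\Pi}$, and this $S$-module is finitely
generated.
\item $E$ is the completion of a holomorphic vector bundle on a classical
neighborhood of $Y$.
\item $\opn{Pic} \X$ is the group of pairs
$(\lambda, \chi) \in \C \times \opn{Hom}(\Pi, \C^{\times})$ such that
$\chi(\gamma) = e^{2 \pi i \lambda}$.
\end{enumerate}
\end{cor}

\begin{proof}
For (1), consider morphisms $S(-m) \to M$. For (2), choose an open neighborhood
$U$ of $Y$ such that the inclusion $Y \subset U$ is a homotopy equivalence. The
punctured cone over $U$ has fundamental group $\Pi$, so the construction of
$\Phi(M)$ can be carried out there with holomorphic functions. For (3), note that
a reflexive $S$-module of rank one is free, and that its generator is an
eigenvector of the locally finite operator $\theta$.
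\end{proof}

\section{Positive Characteristic} \label{sec:p}

\begin{setup}
In this section $\opn{char} k = p > 0$, and $\Fr$ is the absolute Frobenius
morphism. For $e \geq 0$ we write $q := p^e$.
\end{setup}

An {\em $F$-divided bundle} on $Y$ is a sequence of vector bundles $G_e$, with
isomorphisms $\Fr^* G_{e+1} \cong G_e$. It suffices to give these for large $e$.
The $F$-divided bundle is {\em trivial} if it is isomorphic to a constant sequence
$\OO_Y^r$.

The next statement is Gieseker's conjecture. It was proved by Esnault and Mehta
\cite{EM} for smooth $Y$, and by Langer and Zhang \cite{LZ} for normal $Y$. Since
our $Y$ is arbitrary we include a proof, which follows the strategy of \cite{EM}.

\begin{prop} \label{prop:gies}
If $Y$ satisfies condition \textup{(b)}, then every $F$-divided bundle $(G_e)$ on
$Y$ is trivial.
\end{prop}

\begin{proof}
Step 1. We show that the $G_e$ form a bounded family. Let $r$ be their rank. We
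have $\opn{ch}_i(G_0) = p^{ei} \opn{ch}_i(G_e)$. By Riemann-Roch for singular
varieties \cite[Corollary 18.3.1]{Fu}, for each $m$ the integers $\chi(G_e(m))$
converge to $r \chi(\OO_Y(m))$. So the Hilbert polynomial of $G_e$ is eventually
constant.

Choose a flag $Y = Y_0 \supset Y_1 \supset \cdots$ of general hyperplane sections.
Each is reduced, and is cut out of the previous one by a non-zero-divisor.
Frobenius pullback is injective on sections over a reduced scheme, so
$h^0(Y_i, G_e) \leq h^0(Y_i, G_0)$. A fixed Hilbert polynomial, together with such
bounds, implies boundedness. This is Kleiman's criterion
\cite[Theorem 1.7.8]{HL}.

\medskip \noindent
Step 2. Suppose some $G_e$ is a nontrivial vector bundle. Then so are all the
later ones. Choose a finitely generated subring $A \subset k$, and a flat
projective model $Y_A$ of $Y$ with geometrically reduced and connected fibers. By
Step 1 we can also arrange that all the $G_e$ occur in one family of vector
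bundles on the fibers of $Y_A$, parametrized by an $A$-scheme of finite type. The
geometric fibers of $Y_A$ are simply connected, since specialization of the
fundamental group is surjective \cite[X, Corollaire 2.4]{SGA1}.

For members of the family on the same fiber, these conditions are constructible:
being trivial, being isomorphic, and one being isomorphic to the Frobenius
pullback of the other. The quotient of a constructible set by a constructible
equivalence relation exists as a constructible set \cite{Po}. So there is a
constructible subset $T$ of an affine space over $\F_p$, whose geometric points
classify the pairs consisting of a geometric fiber of $Y_A$ and the isomorphism
class of a nontrivial member of the family on it. Frobenius pullback is a
partially defined map $f$ from $T$ to $T$, whose graph is constructible and
defined over $\F_p$. For large $e$ the bundles $G_e$ give points $b_e \in T(k)$,
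with $f(b_{e+1}) = b_e$.

\medskip \noindent
Step 3. Let $W$ be the Zariski closure over $\bar{\F}_p$ of
$\{ b_e \mid e \geq e_0 \}$, with $e_0$ so large that increasing it does not
change $W$. Then $f$ maps a constructible subset of $W$ onto a dense subset of
$W$. It cannot increase transcendence degrees, so it permutes the generic points
of the components of $W$ of maximal dimension. Let $W_1$ be one of these
components. For some $m \geq 1$ the graph of $f^m$ contains an irreducible locally
closed subvariety of $W_1 \times W_1$ that dominates both factors.

By Hrushovski's theorem \cite[Theorem 0.1]{Va}, such a subvariety meets the graph
of every sufficiently large power of a Frobenius morphism of $W_1$. So there is
$b \in T(\bar{\F}_p)$ such that $f^m(b)$ is a Galois conjugate of $b$. Since $f$ is
defined over $\F_p$, the point $b$ is periodic under $f$.

We have found a nontrivial bundle on a geometric fiber of $Y_A$ which is
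isomorphic to an iterated Frobenius pullback of itself. By Lang's theorem such a
bundle comes from a representation of the \'etale fundamental group; see
\cite{LS}. This contradicts Step 2. Hence every $G_e$ is a trivial vector bundle.
The maps $\HH^0(Y, G_{e+1}) \to \HH^0(Y, G_e)$ are then bijective, so there are
compatible frames.
\end{proof}

Write $\a^{[q]}$ for the ideal generated by the $q$-th powers of the elements of
$\a$. The sheaf $\Fr^e_* (E(m) / \a^{[q]} E(m))$ is a vector bundle on $Y$, because
Frobenius is finite and flat on $\PP$.

\begin{lem} \label{lem:descent}
Assume condition \textup{(a)}. Fix $\lambda \in \Z_p$, and integers
$m_e \equiv \lambda \bmod q$. For large $e$ there are subbundles
\[ G_e \subset \Fr^e_* \bigl( E(m_e) / \a^{[q]} E(m_e) \bigr) \]
on $Y$, whose fibers are the isomorphic images of the spaces $M_{y, \lambda}$.
Reduction modulo $\a^{[q]}$ induces isomorphisms
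\[ \Fr^* G_{e+1} \cong G_e(c_e) , \qquad c_e := (m_{e+1} - m_e) / q . \]
\end{lem}

\begin{proof}
We first work on the cone. Let $H_e := \Fr^e_*(E / \a^{[q]} E)$. This is a vector
bundle on $C$, with fiber $E_y / \m_y^{[q]} E_y$ at $y$. Its pullback along the
finite surjection $h := \Fr^e \circ \nu : C_Z \to C$ is
$J(E) / (v_0^q, \ldots, v_n^q) J(E)$.

Take $q > j(\lambda)$. By (\ref{eqn:inj}), $G_{\lambda}$ is a subbundle of
$h^* H_e$, and $M_{y, \lambda}$ generates a direct summand of the completed stalk
of $H_e$ at $y$. By Proposition \ref{prop:local}(1) and Theorem
\ref{thm:lattice}, the completion of $G_{\lambda}$ at every point above $y$ is the
pullback of this summand.

In a suitable frame of $H_e$ near $y$, the subbundle $G_{\lambda}$ is the graph of
a matrix with entries in $h_* \OO_{C_Z}$. We have just seen that, in the completed
stalk at $y$, these entries lie in the coherent subsheaf
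$\OO_C \subset h_* \OO_{C_Z}$. So they lie in $\OO_C$ near $y$. Hence
$G_{\lambda} = h^* G'_e$ for a unique subbundle $G'_e \subset H_e$, and the
completed stalks of $G'_e$ are generated by the spaces $M_{y, \lambda}$. The
reduction map $\Fr^* H_{e+1} \to H_e$ therefore restricts to an isomorphism
$\Fr^* G'_{e+1} \to G'_e$.

The bundle $H_e$ is graded, and functions of degree $1$ on $C$ act on it with
degree $q$. The terms of degree $\equiv m_e \bmod q$ form a direct summand, which
is the pullback to $C$ of $\Fr^e_*(E(m_e) / \a^{[q]} E(m_e))$. The projection onto
this summand is the action of the characteristic function of $\lambda + q \Z_p$,
viewed in $\DD$. So the summand contains $G'_e$. Finally, $G'_e$ is stable under
$k^{\times}$, so it is graded, and it descends to a subbundle $G_e$ on $Y$. The
twist by $c_e$ comes from the projection formula.
\end{proof}

\begin{thm} \label{thm:p}
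Assume conditions \textup{(a)}, \textup{(b)} and \textup{(c)}. Then every formal
vector bundle $E$ is a quotient of a finite direct sum of bundles $\OO_{\X}(m)$.
\end{thm}

\begin{proof}
Fix $\lambda$ such that $d := \dim M_{y, \lambda}$ is positive, and take $G_e$ as
in Lemma \ref{lem:descent}. We first prove that $\lambda$ is an integer.

Restrict to an integral curve in $Y$, and let $\delta > 0$ be the degree of
$\OO(1)$ on it. Then $p \deg G_{e+1} = \deg G_e + d \delta c_e$. So the integer
$q \deg G_e - d \delta m_e$ is independent of $e$. Passing to the limit in $\Z_p$,
we see that it equals $- d \delta \lambda$. Thus $\lambda = a / b$, where $a$ and
$b$ are coprime integers, $b > 0$ and $p \nmid b$.

The sheaves $\mathcal{E}nd(G_e)$ form an $F$-divided bundle of algebras. It is
trivial by Proposition \ref{prop:gies}, so its compatible sequences of sections
form a matrix algebra over $k$. An idempotent of rank one in this algebra cuts out
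line bundles $L_e \subset G_e$ with $\Fr^* L_{e+1} \cong L_e(c_e)$. The line
bundles
\[ L_e^{\ot b} \bigl( (a - b m_e) / q \bigr) \]
then form an $F$-divided bundle, so they are trivial. The integer
$(a - b m_e) / q$ is prime to $b$. It follows that $\OO_Y(1)$ is a $b$-th power,
and $b = 1$ by condition (c).

We may now take $m_e = \lambda$ for all $e$. Then $(G_e)$ is itself an $F$-divided
bundle, and hence trivial. A compatible sequence of sections of the $G_e$ is a
compatible sequence of sections of the sheaves
$E(\lambda) / \a^{[q]} E(\lambda)$. So it is an element of
$\HH^0(\X, E(\lambda))$. These elements span the image of $M_{y, \lambda}$ in
$E_y / \m_y E_y$, for every $y$. By Proposition \ref{prop:local}(2), as $\lambda$
varies they generate $E$. Finitely many of them suffice.
\end{proof}

\section{The Effective Lefschetz Condition} \label{sec:leff}

We return to Setup \ref{set:1}, in any characteristic. If $U \subset \PP$ is a
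Zariski open set containing $Y$, then its complement has codimension $> \dim Y$.
In particular every algebraizable line bundle is some $\OO_{\X}(m)$.

Hironaka and Matsumura \cite[Theorem 3.3]{HM} proved that every formal meromorphic
function on $\X$ is rational. It follows that
\begin{equation} \label{eqn:lef}
\HH^0(U, F) = \HH^0(\X, \what{F})
\end{equation}
for every vector bundle $F$ on $U$. Indeed, a formal section is a rational section
which is regular along $Y$, and a nonempty polar divisor would have to meet $Y$.

\begin{prop} \label{prop:nec}
If every formal vector bundle on $\X$ is algebraizable, then conditions
\textup{(a)}, \textup{(b)} and \textup{(c)} hold.
\end{prop}

\begin{proof}
For (b) and (c) we recall the arguments of \cite{SGA2} and \cite{BV}. A finite
\'etale cover of $Y$ extends to $\X$. Its sheaf of algebras is algebraizable, and
by (\ref{eqn:lef}) so is the multiplication. Thus the cover extends to a finite
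\'etale cover of some $U$, and $U$ is simply connected by purity. This proves (b).
An $\ell$-th root of $\OO_Y(1)$ lifts to an $\ell$-th root of $\OO_{\X}(1)$,
because the obstructions lie in $k$-vector spaces. Such a root is not of the form
$\OO_{\X}(m)$. This proves (c).

Suppose $\dim Y = 1$. Choose a smooth point $y \in Y$, and an irreducible quadric
$D$ that is smooth at $y$ and transversal to $Y$ there. The part of $D \cap \X$
supported at $y$ is a Cartier divisor on $\X$, of degree $1$ on $Y$. Its line
bundle is algebraizable, so it must be $\OO_{\X}(1)$. By (\ref{eqn:lef}) the
divisor is defined by a linear form. Then $D$ is a hyperplane near $y$, which is
absurd.

So $\dim Y \geq 2$. Consider an extension of $\OO_{\X}$ by $\OO_{\X}(m)$. Its
middle term is algebraizable, so by (\ref{eqn:lef}) it comes from an extension on
some $U$. The complement of $U$ has codimension $\geq 3$, so
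$\HH^1(U, \OO(m)) = \HH^1(\PP, \OO(m)) = 0$. Hence $\HH^1(\X, \OO(m)) = 0$ for all
$m$. By Serre duality on $\PP$, applied to the infinitesimal neighborhoods of $Y$,
this space is dual to $\HH^{n-1}_Y(\PP, \OO(-m-n-1))$. Since $S$ has depth $n + 1$,
we get
\[ \HH^{n-1}_{\a}(S) = \bigoplus_m \HH^{n-1}_Y(\PP, \OO(m)) = 0 . \]

Localizing at the generic point of a one dimensional component of $Y$ would give a
nonzero module, so there is no such component. Next let $A := \what{\OO}_{\PP, y}$
for a point $y \in Y$, with maximal ideal $\m$, and let $I \subset A$ be the ideal
of $Y$. Then $\HH^{n-1}_I(A) = 0$. If the punctured spectrum of $A / I$ were
disconnected, we could write $I = I_1 \cap I_2$, where $I_1 + I_2$ is $\m$-primary
and $\dim A / I_u > 0$. In the Mayer-Vietoris sequence
\[ \HH^{n-1}_I(A) \to \HH^n_{\m}(A) \to \HH^n_{I_1}(A) \oplus \HH^n_{I_2}(A) \]
the last term vanishes by the Hartshorne-Lichtenbaum theorem, while the middle term
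is nonzero. This contradiction proves (a).
\end{proof}

\begin{thm} \label{thm:main}
The following are equivalent\textup{:}
\begin{enumerate}
\rmitem{i} Every formal vector bundle on $\X$ is algebraizable.
\rmitem{ii} Every formal vector bundle on $\X$ is a quotient of a finite direct sum
of bundles $\OO_{\X}(m)$.
\rmitem{iii} $Y$ satisfies conditions \textup{(a)}, \textup{(b)} and \textup{(c)}
of Theorem \textup{\ref{thm:A}}.
\end{enumerate}
\end{thm}

\begin{proof}
(i) $\Rightarrow$ (iii): This is Proposition \ref{prop:nec}.

\medskip \noindent
(ii) $\Rightarrow$ (i): Apply (ii) to $E$, and then to the kernel of the resulting
surjection. By (\ref{eqn:lef}) we get a presentation of $E$ by a homogeneous matrix
over $S$. The cokernel of this matrix on $\PP$ has completion $E$, and so it is
locally free near $Y$.

\medskip \noindent
(iii) $\Rightarrow$ (ii): In positive characteristic this is Theorem \ref{thm:p}.

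Suppose $k = \C$. We claim that $\Pi$ has no nontrivial finite quotient. By (b),
any finite quotient is generated by the image of $\gamma$. If it is nontrivial,
there is a prime $\ell$ and a character $\chi : \Pi \to \mu_{\ell}$ with
$\chi(\gamma) = e^{2 \pi i / \ell}$. The free monodromy module of rank one given by
$(1/\ell, \chi)$ defines a line bundle whose $\ell$-th power is $\OO_{\X}(-1)$.
This contradicts (c), and proves the claim.

The group $\Pi$ is finitely generated, and finitely generated linear groups are
residually finite by Malcev's theorem. So every finite dimensional complex
representation of $\Pi$ is trivial. A monodromy module is a direct sum of such
representations. By Theorem \ref{thm:RH}, every formal vector bundle comes from a
finitely generated graded $S$-module, and (ii) follows.

Finally let $k$ be any algebraically closed field of characteristic $0$. Both $Y$
and $E$ are defined over a countable algebraically closed subfield, and this
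subfield embeds in $\C$. Conditions (a), (b) and (c) are unaffected by extensions
of algebraically closed fields. The image of $\HH^0(\X, E(m))$ in $\HH^0(Y, E(m))$
is the stable image of an inverse system of finite dimensional vector spaces, so it
commutes with field extension. Hence (ii) follows from the complex case.
\end{proof}

\begin{rem}
The Euler operator is essential in Section \ref{sec:jets}, and it comes from the
grading. We have not treated the corresponding question for a nonhomogeneous ideal
in a power series ring.
\end{rem}

\begin{exa}
A K3 surface is simply connected. So $\opn{Leff}(\PP, Y)$ holds for every embedding
of a K3 surface by a primitive class, whatever $n$ is. It also holds for every
normal simply connected variety of dimension $\geq 2$ that contains a line. This
includes Segre varieties, smooth rational normal scrolls, and Grassmannians in the
Pl\"ucker embedding, as long as their dimension is at least $2$.
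\end{exa}

\begin{exa}
Let $Y$ be the $d$-th Veronese embedding of $\mathbf{P}^r$, with $r, d \geq 2$, or
an isomorphic projection of it. Then $\opn{Leff}(\PP, Y)$ holds exactly when $d$ is
a power of the characteristic. Over $\C$ the group $\Pi$ is cyclic of order $d$,
and $\OO_{\X}(1)$ has a $d$-th root $L$. Theorem \ref{thm:RH} says that every
formal vector bundle has the form
$\bigoplus_{i=0}^{d-1} E_i \ot L^{\ot i}$, where the $E_i$ are algebraizable.
\end{exa}

\begin{exa}
Take a smooth complex projective surface whose fundamental group is the alternating
group $A_5$. Such surfaces exist by the Godeaux-Serre construction. Blow up a
point, and embed the resulting surface $Y$ so that the exceptional curve is a line.
The punctured cone over a line is simply connected, so $\gamma = 1$ and
$\Pi = A_5$. By Corollary \ref{cor:RH}(3) every formal line bundle is
algebraizable. On the other hand, a three dimensional irreducible representation of
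$A_5$ gives a formal bundle of rank $3$, none of whose twists has a nonzero section.
\end{exa}

\end{document}
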